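# Nonperturbative Energy Shifts of the Luttinger Liquid in a Three-Dimensional Trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dense spinless fermions in a narrow trap, interacting through a positive-definite forward-scattering potential. We find how virtual transverse excitations shift the energies of the Luttinger phonons, to all orders in the coupling and with every transverse mode retained. First we obtain the frequencies from the equations of motion. Then we prove that, in the high-density limit, these phonons and the shifts of the Fermi points account for the entire low-lying spectrum of the three-dimensional Hamiltonian. Any finite number of nondegenerate subbands may be occupied, and no bandwidth cutoff enters. The known second-order shift is the first term in an expansion of our result. The same frequencies govern the density fluctuations at temperatures far above the phonon energy.

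## 1 Introduction: dense fermions in a narrow trap

The low-lying excitations of a degenerate one-dimensional Fermi gas are bosons, whose energies are given by the Tomonaga–Luttinger model [1–3]. A real trap also has transverse modes. Fermions occupy these modes virtually, and this changes the phonon energies. Altschul [4] calculated the change to second order in a coupling $g(q)$ to a subband with gap $\Delta$. The zero-temperature shift per phonon is

$$\delta\omega_q=-\frac{|g(q)|^2|q|k_F}{\pi^2(\Delta+q^2/2m)}.\tag{1}$$

That calculation starts from a linearized model and fixes a cutoff by matching two approximations. It leaves the temperature dependence open.

In quantum wires, subband coupling has been treated in the random phase approximation (RPA) [5] and as a screening correction to the Luttinger model [6]. For atomic gases, it has been treated by two-body scattering theory [7] and by perturbation theory [8]. Rigorous constructions of Luttinger liquids, including quasi-one-dimensional ones, use renormalization group expansions at weak coupling [9, 10]. For the three-dimensional mean-field gas, the RPA has been justified for the correlation energy and as an effective Hamiltonian on a subspace [11, 12]. To our knowledge, no earlier work determines the low-lying spectrum of the full trap Hamiltonian when the coupling to the transverse modes is not small.

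We shall do so in Tomonaga's high-density regime. Section 2 introduces the Hamiltonian. In Section 3 we derive the phonon frequencies by the equation-of-motion method [13], keeping control of every remainder. Section 4 proves that the resulting list of levels is complete, multiplicities included. Section 5 recovers (1) and treats nonzero temperature.

Our main result is expression (16), together with the theorem in Section 4. The expression agrees with the low-frequency limit of the multi-subband RPA. What is new is the proof that it is asymptotically exact at every coupling strength, and that no other low-lying levels exist. The main difficulty is one of scale: the phonon energies are far smaller than the correlation energy of the transverse modes.

We take the trap to be periodic in $z$ with period $2\pi$ and set $\hbar=2m=1$. The transverse motion, in the coordinate $y$, is governed by a real Schrödinger operator $h$ with $\operatorname{tr}e^{-h}<\infty$. Hard walls and harmonic confinement are both allowed. The Hamiltonian is

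$$H=\sum_j\left(-\partial_{z_j}^2+N^2h_j\right)+N\sum_{i<j}V(z_i-z_j,y_i-y_j),\tag{2}$$

where $N$ is a large parameter proportional to the number of particles. The Fermi energy and the subband gaps are both of order $N^2$, so the trap is about as wide as the particle spacing. The phonon energies are of order $N$. The coupling is comparable to the Fermi velocity, and we do not expand in it.

## 2 Interaction Hamiltonian

As in [1, 4], we keep axial momentum transfers that are small compared with $k_F$. We write

$$V(z,y)=\sum_{|q|\le q_0}e^{iqz}V_q(y)=\int d\nu(\alpha)\,e_\alpha,\qquad e_\alpha=e^{iqz+i\kappa\cdot y},\quad\alpha=(q,\kappa).\tag{3}$$

Here $q_0$ is fixed, and $\nu$ is any finite positive measure that is even in $q$ and in $\kappa$. The form $(f,g)_q=\iint f(y)V_q(y-y')g(y')\,dy\,dy'$ is then nonnegative on real functions.

The $q=0$ component deforms the subbands. For a chemical potential $N^2\mu$, we define them by

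$$(h+V_0*n)\varphi_a=\epsilon_a\varphi_a,\qquad n=\sum_av_a\varphi_a^2,\qquad v_a=2(\mu-\epsilon_a)_+^{1/2},\tag{4}$$

with real orthonormal $\varphi_a$. A solution exists: $\Phi=V_0*n$ maximizes the concave, coercive functional $-\frac43\operatorname{tr}(\mu-h-\Phi)_+^{3/2}-\frac12\|\Phi\|^2$ on the Hilbert space with reproducing kernel $V_0$. In our units, $Nv_a$ is both the Fermi velocity and the population of subband $a$. We assume that

$$\epsilon_1<\dots<\epsilon_M<\mu<\epsilon_{M+1}.\tag{5}$$

The situation considered in [4] is $M=1$.

Let $c_p$ annihilate the mode $p=(k,a)$, whose energy is $\xi_p=k^2+N^2(\epsilon_a-\mu)$. The Fermi sea $\Omega$ fills the modes with $a\le M$ and $|k|\le K_a=\lfloor Nv_a/2\rfloor$, and it contains $N_F$ particles. We put $d_p=c_p^\dagger$ inside the sea and $d_p=c_p$ outside it. Up to a constant and a multiple of the particle number, $H$ equals

$$\mathcal H=H_0+\frac N2\int d\nu\,A_\alpha^\dagger A_\alpha,\qquad H_0=\sum_p|\xi_p|\,d_p^\dagger d_p.\tag{6}$$

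Here $A_\alpha=d\Gamma(e_\alpha)-N\delta_{q0}\int e^{i\kappa\cdot y}n\,dy$, and $d\Gamma(o)=\sum_jo_j$. We work on Fock space. We denote the lowest eigenvalue of $\mathcal H$ by $E_0$ and set $\hat H=(\mathcal H-E_0)/N$.

Fix $\eta>0$ smaller than one third of every gap in (5). A mode is *near* if $|\xi_p|\le\eta N^2$ and *far* otherwise. Near modes have $a\le M$ and $k=r(K_a+j)$ with $r=\pm1$. A *slow* mode is one whose labels $(a,r,j)$ stay fixed as $N\to\infty$. We count excitations with

$$\mathcal N=\sum_pd_p^\dagger d_p,\qquad\mathcal G=1+\sum_p\min(|\xi_p|/N^2,1)\,d_p^\dagger d_p.\tag{7}$$

Constants $C$ are independent of $N$, and a superscript $\#$ indicates an operator or its adjoint. All vectors will have at most $CN$ particles, as low-energy states do. We write $B$ for any operator $d\Gamma(o)-\langle\Omega,d\Gamma(o)\Omega\rangle$ in which $\|o\|\le C$ and $o$ changes $k$ by a fixed integer. Thus $\|B\|\le CN$, and $A_\alpha=B+\mathcal O(1)$. Appendix A shows that $\mathcal G\le C(1+\hat H/N)$ and

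$$\|B\psi\|\le CN^{1/2}\|\mathcal G^{1/2}\psi\|,\quad\|BB'\psi\|\le CN\|\mathcal G\psi\|,\quad\|\mathcal G\psi\|\le C\|(1+\hat H/N)\psi\|.\tag{8}$$

Our remainders will not all be small, but they will decouple from the slow modes. We call an operator $J$ *inert* if it conserves particle number and

$$\|J^\#\psi\|\le C\|(1+\hat H/N)\psi\|,\qquad\|[J,c_p^\#]\psi\|\le o(1)\|(1+\hat H/N)\psi\|$$

for each slow mode $p$. The letter $J$ always denotes such an operator. Appendix A verifies that three kinds of operator are inert:

- **(a)** Bounded constants, $N^{-1/2}B$, and $N^{-1}BB'$.
- **(b)** Operators $B$ with $o=e^{iqz}g(k)$, where $g_{ab}=0$ whenever $a\ne b$ and $\min(a,b)\le M$, and $|g_{aa}(k)|\le C(|\xi_{ka}|/N^2+1/N)$ for $a\le M$.
- **(c)** Operators $N^{-2}d\Gamma([-\partial_z^2,e^{iqz}]g)$, with $g$ a bounded transverse operator.

## 3 Energy shift calculated from the equations of motion

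For any one-body operator,

$$[\hat H,d\Gamma(o)]=\frac1Nd\Gamma([\xi,o])+\frac12\int d\nu\,\{A_{-\alpha},d\Gamma([e_\alpha,o])\}.\tag{9}$$

We shall split $d\Gamma([e_\alpha,o])$ into its expectation in $\Omega$ and a remainder. Let $\rho_q[g]$ be $d\Gamma(e^{iqz}g)$ minus its expectation in $\Omega$, and let $\rho_{q,a}=\rho_q[\,|\varphi_a\rangle\langle\varphi_a|\,]$.

We begin with the transitions between subbands. They are labeled by pairs $\tau=(a,b)$ with $a<b$ and $a\le M$. Define

$$\Delta_\tau=\epsilon_b-\epsilon_a,\qquad w_\tau=(v_a-v_b)^{1/2}\varphi_a\varphi_b,$$

$$U_q^{ac}=(\varphi_a^2,\varphi_c^2)_q,\qquad(u_{q,a})_\tau=(w_\tau,\varphi_a^2)_q,\qquad(\mathcal V_q)_{\tau\tau'}=(w_\tau,w_{\tau'})_q.$$

Since $\|\sum x_\tau w_\tau\|_{L^1}\le C\|x\|_{\ell^2}$, we have $u_{q,a}\in\ell^2$, and $\mathcal V_q$ is bounded and nonnegative. We regard $\Delta$ as a diagonal operator on $\ell^2$; its inverse is compact. For $x\in\ell^2$, let

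$$S_q^\uparrow(x)=N^{-1/2}\rho_q\Big[\sum_\tau x_\tau(v_a-v_b)^{-1/2}|\varphi_b\rangle\langle\varphi_a|\Big].$$

Define $S_q^\downarrow(x)$ in the same way with $|\varphi_a\rangle\langle\varphi_b|$, and put $X=S^\uparrow+S^\downarrow$ and $Y=S^\uparrow-S^\downarrow$.

A bounded function $\Phi(y)$ has diagonal elements in the occupied subbands, elements labeled by $\tau$, and a block among the empty subbands. The last is of kind (b), so

$$\rho_q[\Phi]=\sum_{a\le M}\Phi_{aa}\rho_{q,a}+N^{1/2}X_q(x^\Phi)+J,\qquad x_\tau^\Phi=\int w_\tau\Phi\,dy.\tag{10}$$

For $o=e^{iqz}|\varphi_b\rangle\langle\varphi_a|$, the expectation of $d\Gamma([e_\alpha,o])$ vanishes unless $\alpha$ carries axial momentum $-q$. In that case it is $N(v_a-v_b)\int e^{i\kappa\cdot y}\varphi_a\varphi_b\,dy+\mathcal O(1)$. For $x$ in the domain of $\Delta$, equation (9) therefore gives

$$N^{-1}[\hat H,S_q^{\uparrow,\downarrow}(x)]=\pm S_q^{\uparrow,\downarrow}(\Delta x)\pm N^{-1/2}\rho_q\Big[V_q*\sum x_\tau w_\tau\Big]+N^{-1/2}J,$$

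with remainders of kinds (a) and (c). Adding, subtracting and using (10), we find

$$\begin{aligned}N^{-1}[\hat H,X_q(x)]&=Y_q(\Delta x)+N^{-1/2}J,\\N^{-1}[\hat H,Y_q(x)]&=X_q\big((\Delta+2\mathcal V_q)x\big)+2N^{-1/2}\sum_a(u_{q,a}\cdot x)\rho_{q,a}+N^{-1/2}J.\end{aligned}\tag{11}$$

The potential acting on subband $a$ is $\phi_{q,a}=\rho_q[V_q*\varphi_a^2]$. By (10), it equals $\sum_cU_q^{ac}\rho_{q,c}+N^{1/2}X_q(u_{q,a})+J$. We eliminate the large second term by using (11) with $x_{q,a}=(\Delta+2\mathcal V_q)^{-1}u_{q,a}$. This gives

$$\phi_{q,a}=\sum_cW_q^{ac}\rho_{q,c}+[\hat H,N^{-1/2}Y_q(x_{q,a})]+J,\tag{12}$$

where

$$W_q^{ac}=U_q^{ac}-2\,u_{q,a}\cdot(\Delta+2\mathcal V_q)^{-1}u_{q,c}.\tag{13}$$

Completing the square shows that, for real $s$,

$$s\cdot W_qs=\min_x\Big[(f,f)_q+\tfrac12x\cdot\Delta x\Big],\qquad f=\sum_as_a\varphi_a^2+\sum_\tau x_\tau w_\tau.$$

Hence $0\le W_q\le U_q$ at every coupling strength.

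We now turn to the phonons. Choose smooth, compactly supported real functions $\theta_{ar}$ that equal one near $rv_a/2$ and vanish near the other $2M-1$ points $\pm v_c/2$. Define

$$R_{ar}(q)=\rho_q[\theta_{ar}(k/N)].$$

This operator acts identically on all subbands, so it nearly commutes with the interaction. Moreover, $\rho_{q,a}-R_{a+}(q)-R_{a-}(q)$ is of kind (b).

In (9), the kinetic term is $rqv_aR_{ar}(q)$ plus an operator of kind (b). The commutator $[e_\alpha,e^{iqz}\theta_{ar}(k/N)]$ has norm $\mathcal O(1/N)$, so its fluctuating part contributes an operator of kind (a). Its expectation is a telescoping sum over $k$, equal to $rq\int e^{i\kappa\cdot y}\varphi_a^2\,dy$ when $\alpha$ carries axial momentum $-q$. Thus

$$[\hat H,R_{ar}(q)]=rq\big(v_aR_{ar}(q)+\phi_{q,a}\big)+J.\tag{14}$$

Set $\tilde R_{ar}=R_{ar}-rqN^{-1/2}Y_q(x_{q,a})$. The added term is inert, so (12) and (14) form a closed system,

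$$[\hat H,\tilde R_{ar}(q)]=rq\Big(v_a\tilde R_{ar}(q)+\sum_{c,r'}W_q^{ac}\tilde R_{cr'}(q)\Big)+J.\tag{15}$$

Apart from $J$, these are the equations of motion of an $M$-channel Luttinger model with interaction $W_q$. Taking sums and differences over $r$ gives the frequencies

$$\boxed{\;\omega_{q,s}^2=q^2\times\Big(s\text{-th eigenvalue of the matrix }\ v_a^2\delta_{ac}+2\sqrt{v_av_c}\,W_q^{ac}\Big),\quad s=1,\dots,M.\;}\tag{16}$$

They are positive for $q\ne0$ because $W_q\ge0$. The corresponding normal modes $\beta_{q,s}$ are linear combinations of the $\tilde R_{ar}(-q)$, and they obey $[\hat H,\beta]=-\omega\beta+J$. We normalize them as in the Luttinger model. The commutator $[\beta,\beta^\dagger]$ is $d\Gamma$ of an operator of norm $\mathcal O(1/N)$, so it is bounded.

These relations improve the first bound in (8). For $\lambda\ge1$,

$$\beta(\hat H+\lambda)^{-1}=(\hat H+\lambda+\omega)^{-1}\big[\beta-J(\hat H+\lambda)^{-1}\big].$$

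Put $b(\lambda)=\|\beta(\hat H+\lambda)^{-1}\|$. Taking the adjoint of the first term on the right and using the bounded commutator, we get

$$b(\lambda)\le\big[b(\lambda+\omega)^2+C\lambda^{-2}\big]^{1/2}+C\lambda^{-2},\qquad1\le\lambda\le N.$$

We iterate until $\lambda$ exceeds $N$, where $b\le\|\beta\|/N\le C$. The errors are summable, so $b(1)\le C$. Consequently,

$$\|R_{ar}(q)\psi\|+\|\rho_{q,a}\psi\|\le C_q\|(1+\hat H)\psi\|,\qquad q\ne0.\tag{17}$$

## 4 Energy shift in the exact spectrum

The remainder in (15) is of the same order as the other terms. We must show that it has no effect, and that the phonons exhaust the excitations. Let $\mathbf Q=(Q_{ar})\in\mathbb Z^{2M}$ give the numbers of particles added at the Fermi points.

**Theorem.** *Assume (3) and (5). Every sequence $N\to\infty$ has a subsequence along which the eigenvalues of $\hat H$, ordered and counted with multiplicity, converge to the ordered list of numbers*

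$$\mathcal E_{\mathbf Q}+\sum_{q\ne0}\sum_{s=1}^M\omega_{q,s}\,n_{q,s}.\tag{18}$$

*Each $\mathbf Q$ and each finitely supported set of occupation numbers $n_{q,s}\ge0$ occurs exactly once. The $\mathcal E_{\mathbf Q}$ are finite, and only finitely many lie below any bound. The level (18) has the particle number of the shifted Fermi sea, and its momentum exceeds that of the shifted sea by $\sum qn_{q,s}$.*

*If $M=1$, no subsequence is needed at fixed particle number $N_F$. The excitation energies of $H$ are*

$$N\Big(v_1\ell^2+\sum_{q\ne0}n_q|q|\sqrt{v_1^2+2v_1W_q}\Big)+o(N),\qquad\ell\in\mathbb Z.\tag{19}$$

The proof uses several estimates from Appendix B. With $m_p=1+|\xi_p|/N$, every mode satisfies

$$\|d_p\psi\|\le C(m_p^{-1}+N^{-1/2})\|(1+\hat H)\psi\|,\tag{20}$$

and the bound (17) on $\rho_{q,a}$ also holds at $q=0$. Call a bounded sequence $\Psi_N$ *low-lying* if it lies in the spectral subspace $\hat H\le\Lambda$ for some fixed $\Lambda$. For such a sequence, (8) and (20) give

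$$\sum_{p\ \mathrm{near},\ m<|j|\le m'}\|d_p\Psi_N\|^2\le C\Big(\frac1m+\frac{m'}N\Big),\qquad\langle\Psi_N,\mathcal N\Psi_N\rangle\le C.\tag{21}$$

Appendix B also shows that, for slow $p$ and real $s$,

$$\|1(\hat H>\Lambda')\,c_p^\#\Psi_N\|\le C_p(1/\Lambda'+N^{-1/2}),\tag{22}$$

$$e^{-isR_{ar}(0)}\hat He^{isR_{ar}(0)}=\hat H+J.\tag{23}$$

Fix a free ultrafilter on the given values of $N$. This assigns a limit, written $\lim$, to every bounded numerical sequence, and any countable collection of these limits is attained along a subsequence. Bounded sequences of vectors, modulo null sequences, form a Hilbert space with inner product $\lim\langle\Psi_N,\Psi_N'\rangle$. Let $\mathcal D$ be the subspace of low-lying sequences and $\mathcal F$ its closure.

The operator $\hat H$ acts on $\mathcal D$ as a symmetric operator $H_\infty\ge0$. Using vectors of $\mathcal D$ as trial states for $\hat H$, and eigenvectors of $\hat H$ as trial states for $H_\infty$, we see that the min–max values of $H_\infty$ are the limits of the eigenvalues of $\hat H$. It remains to diagonalize $H_\infty$.

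**The state space.** By (22), the slow operators $c_p^\#$ preserve $\mathcal F$. Let $\Pi_m$ project onto states with no excitation in the window $|j|\le m$, and let $\Pi$ be its strong limit on $\mathcal F$. By (21), a vector of $\mathcal D$ lies within $Cm^{-1/2}$ of a vector having no slow excitations outside this window. Hence $\mathcal F$ is generated from $\Pi\mathcal F$ by the slow operators $d_p^\dagger$.

Equation (21) also shows that $\Pi\Psi$ is represented by $\Pi_{N^{1/4}}\Psi_N$. Appendix C proves that this vector vanishes whenever $\lim\langle\Omega,\Psi_N\rangle=0$. So $\Pi\mathcal F$ is spanned by a single vector $\Omega_L$. In other words, $\mathcal F$ is exactly the Fock space of the Luttinger model, and the slow fermions act irreducibly on it.

The same approximation shows that, for fixed $\Lambda$, the unit ball of low-lying vectors is totally bounded. Hence $H_\infty$ has discrete spectrum, and its eigenvectors span $\mathcal D$.

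**The remainders.** For inert $J$, the form $\lim\langle\Psi_N',J\Psi_N\rangle$ on $\mathcal D$ is bounded uniformly in $\Lambda$, since $\Lambda/N\to0$. It defines a bounded operator $\bar J$ on $\mathcal F$, which commutes with every slow $c_p^\#$. By Schur's lemma, $\bar J$ is a number. If $J$ carries momentum $q\ne0$, its expectation in a ground state of definite momentum vanishes, so $\bar J=0$. This applies to the remainder in (15).

**The densities.** Let $\Psi\in\mathcal D$ and $q\ne0$. By (17), the sequence $R_{ar}(q)\Psi_N$ is bounded. We denote its projection onto $\mathcal F$ by $\bar R\Psi$.

Split $R_{ar}(q)$ into three sums. The first contains the terms in subband $a$ with $|j|\le m$, the second contains those with $m<|j|\le\varepsilon N$, and the third contains the rest. The third is of kind (b), so its projection vanishes.

Choose $\Psi'\in\mathcal D$ with $\Pi\Psi'=\Omega_L$, and let $\mathcal A$ be a product of slow operators $d_p^\dagger$. For large $m$, the Schwarz inequality and (21) bound the matrix element of the second sum between $\mathcal A\Pi_{m'}\Psi'$ and $\Psi$ by $C(1/m+\varepsilon)$, uniformly in $m'$. We let $\varepsilon\to0$, then $m'\to\infty$, and then $m\to\infty$. It follows that $\bar R\Psi$ has the same components in the occupation basis as $\rho_{ar}(q)\Psi$, where $\rho_{ar}(q)$ is the usual chiral density of the Luttinger model.

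Taking matrix elements of (15) between eigenvectors now shows that the Luttinger normal modes $\beta_{q,s}$ and $\beta_{q,s}^\dagger$ preserve $\mathcal D$. They lower and raise $H_\infty$ by exactly $\omega_{q,s}$.

**The spectrum.** By (23), $e^{isR_{ar}(0)}$ preserves $\mathcal F$. It transforms the slow fermions as $e^{isQ_{ar}}$ does, so the two operators agree up to a phase. It shifts $H_\infty$ by a number $\bar J$, which must vanish because a unitary transformation preserves the bottom of the spectrum. Thus $H_\infty$ conserves $\mathbf Q$.

We use the bosonization theorem in the following form [3]. In a sector of fixed $\mathbf Q$, the chiral densities are boson operators with $[\rho_{ar}(-q),\rho_{ar}(q)]=rq$. Monomials in those with $rq>0$, applied to the shifted Fermi sea, span the same space as the occupation-number states.

The $\beta_{q,s}$ differ from these bosons by a Bogoliubov transformation of finitely many modes. The equations $\beta_{q,s}\Psi=0$ therefore determine $\Psi$, within a sector, from its component along the shifted sea. Since $H_\infty\ge0$, repeated lowering must end at such a vector. Each sector is consequently one bosonic tower, which proves (18).

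Projecting $\Psi_N'$ onto particle number $N_F$ and momentum zero preserves its overlap with $\Omega$, and hence preserves $\Omega_L$. Applying slow fermion operators then gives the stated quantum numbers.

Finally, let $M=1$ and fix the particle number at $N_F$, so that $\mathbf Q=(\ell,-\ell)$. The base of this tower is the lowest level with momentum $\ell N_F$. The boost $\exp(i\ell\sum z_j)$ maps the zero-momentum states onto the states of this momentum and adds exactly $\ell^2N_F$ to their energy. Since $N_F/N\to v_1$, we obtain (19), independently of the ultrafilter. ∎

## 5 Extensions and discussion

To compare with (1), we set $M=1$ and restore ordinary units. Let $g_0$ be the forward-scattering amplitude within the lowest subband, $g_b$ the amplitude for exciting one fermion to subband $b$, and $G_{bb'}$ the amplitude coupling two such transitions. These are $2\pi N$ times $(\varphi_1^2,\varphi_1^2)_q$, $(\varphi_1^2,\varphi_1\varphi_b)_q$ and $(\varphi_1\varphi_b,\varphi_1\varphi_{b'})_q$. With $\Delta$ now the diagonal matrix of physical gaps,

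$$\omega_q=|q|\sqrt{v_F^2+\frac{v_F}\pi g_{\rm eff}},\qquad g_{\rm eff}=g_0-\sum_{b,b'}g_b\Big[\Big(\frac{\pi\Delta}{2k_F}+G\Big)^{-1}\Big]_{bb'}g_{b'}.\tag{24}$$

Dropping $G$ and expanding to second order in the $g_b$ gives

$$\delta\omega_q=-\Big(1+\frac{g_0}{\pi v_F}\Big)^{-1/2}\sum_b\frac{g_b^2|q|k_F}{\pi^2\Delta_b}.$$

This reproduces (1) and its Tomonaga–Luttinger generalization in [4]. The term $q^2/2m$ in (1) is negligible in our limit. The factor $k_F$, identified in [4] with a bandwidth cutoff, enters here through the particle density $k_F/\pi$.

The full result also measures the error of perturbation theory. Define

$$\sigma_2=\frac{2k_F}\pi\,g\cdot\Delta^{-1}g,\qquad\sigma_3=\Big(\frac{2k_F}\pi\Big)^2g\cdot\Delta^{-1}G\Delta^{-1}g.$$

Using $G\ge0$, and a trial vector proportional to $\Delta^{-1}g$ in the minimum principle below (13), we find

$$\frac{\sigma_2^2}{\sigma_2+\sigma_3}\le g_0-g_{\rm eff}\le\min(\sigma_2,g_0).\tag{25}$$

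The transverse modes always lower the frequency, but never below $v_F|q|$. Second-order theory overestimates the screening, and it can predict an instability that does not occur.

We next consider the canonical ensemble with $N_F$ particles at a temperature $T$ satisfying $N\ll T\ll N^{5/3}$. These temperatures are far above the phonon energy. The bosonized calculation in [4] required $T\lesssim N$ unless the gap was taken to infinity.

The partition function obeys $Z(T)\ge e^{-CN^2/T}$, by the trial state $\Omega$. It also obeys $Z(2T)\le\prod_p(1+e^{-|\xi_p|/2T})\le e^{CT/N}$, because $\mathcal H\ge H_0$. The ratio of these bounds controls $\langle e^{\mathcal H/2T}\rangle_T$, and Markov's inequality gives $\langle\mathcal H^2\rangle_T^{1/2}\le C(N^2+T^2/N)$. In the norm $\|J\|_T^2=\frac12\langle J^\dagger J+JJ^\dagger\rangle_T$, every inert operator therefore satisfies

$$\|J\|_T\le C(1+T^2/N^3)=o\big(\sqrt{T/N}\big).$$

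Let $\sigma$ be the symmetrized spectral measure of $\beta_{q,s}^\dagger$. It assigns the weight $\frac12(p_i+p_j)|\langle j|\beta^\dagger|i\rangle|^2$ to $\omega=(E_j-E_i)/N$, where the $p_i$ are Gibbs weights. Its total mass is $\|\beta\|_T^2$, and (15) gives $\int(\omega-\omega_{q,s})^2d\sigma=\|J\|_T^2$.

We have $[\beta,\beta^\dagger]=1+N^{-1}B+o(1)$, whose thermal expectation tends to one by (8). Detailed balance then gives

$$1+o(1)=\int2\tanh\frac{N\omega}{2T}\,d\sigma\le\frac NT\|\beta\|_T\big(\omega_{q,s}\|\beta\|_T+\|J\|_T\big).$$

Thus $\|\beta\|_T^2\ge T/(CN)$, and

$$\left[\frac{\int(\omega-\omega_{q,s})^2d\sigma}{\int d\sigma}\right]^{1/2}\le C\left[\Big(\frac NT\Big)^{1/2}+\Big(\frac T{N^{5/3}}\Big)^{3/2}\right]\longrightarrow0.\tag{26}$$

The physical density $\rho_q[1]$ is a linear combination of the $\beta$ and $\beta^\dagger$, plus an inert term. Its normalized dynamic structure factor therefore concentrates at the frequencies $\pm\omega_{q,s}$. Throughout this temperature range, the lines are sharp and the shift keeps its zero-temperature value.

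Our results have the following limits:

- The ratio of the trap length to the axial range of the interaction is arbitrary but fixed. We have not taken the infinite-length limit at fixed density.
- The theorem gives no rate of convergence, and it does not evaluate the offsets $\mathcal E_{\mathbf Q}$ for $M>1$.
- Condition (5) excludes degenerate occupied subbands and the exact threshold at which a subband opens. In a circular trap, the theorem thus covers the regime below the first threshold.

## Appendix A: Bounds on one-body operators

Estimates of this general type are standard for particle–hole pair operators [11, 12]. We prove the versions needed here.

For $1\le m\le N$, at most $Cm$ modes have $|\xi_p|\le Nm$. Hence $\mathcal G\ge(m/N)(\mathcal N-Cm)$. Choosing $m$ to be a small multiple of $\mathcal N$ gives

$$\mathcal N^2\le CN\mathcal G\tag{A1}$$

on states with at most $CN$ particles. The same count shows that $H_0\ge N^3/C$ on states with more than $2N_F$ particles.

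Write $B=B_0+B_-+B_+$, where the three terms change $\mathcal N$ by $0$, $-2$ and $+2$. Then $\|B_0\psi\|\le C\|\mathcal N\psi\|$. The operator $B_-$ is a sum, over the $\mathcal O(N)$ modes $p$ of the sea, of terms $d_p\,c(f_p)$. Here $\|f_p\|\le C$, and $f_p$ lies outside the sea and has a definite axial momentum.

Only $\mathcal O(1)$ of the pairs in $B_-$ lie within one subband. Every other pair contains a far mode. The Schwarz inequality therefore gives $\|B_-\psi\|\le CN^{1/2}\|\mathcal G^{1/2}\psi\|$. Since $[B_-,B_-^\dagger]\le\sum\|f_p\|^2\le CN$, the same bound holds for $B_+$. With (A1), this proves the first inequality in (8).

A one-body operator changes $\mathcal G$ by at most 2. Decompose $\psi$ into pieces with $n\le\mathcal G<n+1$ and apply the first inequality twice to each piece. The images of pieces with distant $n$ are orthogonal, so the second inequality follows.

The first inequality gives $E_0\le\langle\Omega,\mathcal H\Omega\rangle\le CN^2$. Thus $\mathcal G\le1+\mathcal H/N^2\le C(1+\hat H/N)$. The commutator $[A_\alpha,\mathcal G]$ is an operator of type $B$, and $A_\alpha^\dagger\mathcal GA_\alpha\ge0$. Hence

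$$\operatorname{Re}\langle\mathcal G\psi,\mathcal H\psi\rangle\ge N^2\langle\psi,\mathcal G(\mathcal G-1)\psi\rangle-\frac N2\int d\nu\,\|[A_\alpha,\mathcal G]\psi\|\,\|A_\alpha\psi\|.$$

The last term is at most $CN^2\langle\psi,\mathcal G\psi\rangle$. Dividing by $N^2\|\mathcal G\psi\|$ proves the third inequality.

Operators of kind (a) are inert by (8), because $[B,c_p^\#]$ is bounded.

For kind (b), the pair terms are $\mathcal O(1/N)$ in norm. The remaining part, written in terms of the $d_p$, has a kernel $\zeta^{1/2}o'\zeta^{1/2}$, where $\|o'\|\le C$ and $\zeta_p=\min(|\xi_p|/N^2,1)+1/N$. Expanding its square into one-body and two-body terms bounds its action on $\psi$ by $C\|(1+\sum\zeta_pd_p^\dagger d_p)\psi\|\le C\|\mathcal G\psi\|$.

For kind (c), we use the Schwarz inequality in the particle label and $\sum_jk_j^2\le H_0+CN^3$. The commutator of an operator of kind (b) or (c) with a slow $c_p^\#$ has norm $\mathcal O(1/N)$.

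## Appendix B: Occupation of the fermion modes

The method used here is the pull-through technique of quantum field theory [14]. For a one-particle vector $f$,

$$[c(f),\hat H]=\frac1Nc(\xi f)+F(f),\qquad F(f)=\int d\nu\,c(e_{-\alpha}f)A_{-\alpha}-\tfrac12V(0,0)\,c(f).\tag{B1}$$

By (8), $\|F(f)^\#\psi\|\le C\|f\|N^{1/2}\|\mathcal G^{1/2}\psi\|$. We write $F_p$ for $F(f)$ when $f$ is the mode $p$. Then $(\hat H+|\xi_p|/N)d_p=d_p\hat H\mp F_p^\#$, which proves (20) for far modes.

Suppose that $f$ is a unit vector supported where $\xi\ge\eta N^2$, and put $f_s=e^{-s\xi/N}f$. Then

$$c(f)\psi=\int_0^\infty ds\,e^{-s\hat H}\big(c(f_s)\hat H-F(f_s)\big)\psi.$$

We have $\|f_s\|\le e^{-\eta Ns}$ and $\|Be^{-s\hat H}\|\le CN^{1/2}(1+(Ns)^{-1/2})$. Therefore

$$\|B\,c(f)\psi\|\le C\big(\|\psi\|+N^{-1/2}\|\hat H\psi\|\big).\tag{B2}$$

The same holds for $c^\dagger(f)$ when $f$ is supported where $\xi\le-\eta N^2$.

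Now let $p=(k,a)$ be near. Up to a bounded operator, $F_p=\sum_{|q|\le q_0}c_{k+q,a}\phi_{q,a}+Z$, where $Z$ contains the modes $(k+q,b)$ with $b\ne a$. These modes are far. Each term of $Z$, or its adjoint, is thus covered by (B2).

In the other terms we substitute (12). With $c=c_{k+q,a}$ and $N^{-1/2}Y=N^{-1}B$, we use

$$c[\hat H,N^{-1}B]=\hat Hc\,N^{-1}B-c\,N^{-1}B\hat H+[c,\hat H]N^{-1}B.$$

The terms on the right are estimated by (8) and (B1), and the densities with $q\ne0$ are estimated by (17).

Define $\mathbf R=(R_{a+}(0)+R_{a-}(0))_{a\le M}$ and $\xi_p^t=\xi_p/N+(W_0t)_a$ for $t\in\mathbb R^M$. The estimates just described give

$$\big|\big\langle\chi,\big([c_p,\hat H]-c_p\xi_p^{\mathbf R}\big)\psi\big\rangle\big|\le C\|\chi\|\,\|(1+\hat H)\psi\|+CN^{-1/2}\|(\hat H+m_p)\chi\|\,\|\mathcal G^{1/2}\psi\|.\tag{B3}$$

The same argument gives this bound for $[\hat H,c_p^\dagger]-c_p^\dagger\xi_p^{\mathbf R}$.

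It remains to bound $\mathbf R$. Its components are diagonal in the occupation basis, and $|\mathbf R|^2\le CN\mathcal G$ by (A1). Fix $t$ and put

$$\delta=\|(1+\hat H)\psi\|+\big\||\mathbf R-t|^2\psi\big\|.$$

Then $|t|^2\|\psi\|/N\le C\delta$ and $\|\mathcal G^{1/2}\psi\|^2\le C\delta\|\psi\|$. It follows that $N^{-1/2}|t|\,\|\mathcal G^{1/2}\psi\|\le C\delta$.

If $\xi_p^t\ge1$, we take $\chi=(\hat H+\xi_p^t)^{-1}\chi'$ in (B3) and use $m_p\le2\xi_p^t+C|t|$. This yields

$$\|c_p\psi\|\le\frac{C\delta}{|\xi_p^t|}+C\Big(\frac{\delta\|\psi\|}N\Big)^{1/2}.\tag{B4}$$

The same bound holds for $c_p^\dagger\psi$ if $\xi_p^t\le-1$.

Suppose that $|t|\le\varepsilon N$, with $\varepsilon$ small and fixed. We compare $\psi$ with the shifted sea defined by $\xi_p^t<0$. Summing the smaller of $\|\psi\|^2$ and the square of (B4) over the near modes gives at most $C\delta\|\psi\|$. The far modes contribute at most $C\|\mathcal G^{1/2}\psi\|^2\le C\delta\|\psi\|$.

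The shifted sea contains $-2(W_0t)_a/v_a+\mathcal O(1+|t|^2/N)$ extra particles in subband $a$. Hence

$$\langle\psi,\rho_{0,a}\psi\rangle=-\frac{2(W_0t)_a}{v_a}\|\psi\|^2+\mathcal O(\delta\|\psi\|).$$

Since $\rho_{0,a}-\mathbf R_a$ is inert, the left side also equals $t_a\|\psi\|^2+\mathcal O(\delta\|\psi\|)$. The matrix $\operatorname{diag}(v_a)+2W_0$ is positive definite, so

$$|t|\,\|\psi\|\le C\delta.\tag{B5}$$

For $|t|>\varepsilon N$, this follows directly from $|t|^2\|\psi\|/N\le C\delta$.

The functions $\theta_{ar}$ are smooth. Conjugation by $e^{is\cdot\mathbf R}$ therefore changes $A_\alpha$ by $|s|N^{-1}B$, and it leaves $H_0$ unchanged. It thus changes $\hat H$ by an inert operator whose constant is at most $C(1+|s|^2)$. The same argument proves (23).

We apply (B5) to $\psi_t=\pi^{-M/4}e^{-|\mathbf R-t|^2/2}\psi$, square, and integrate over $t$. The left side is at least $\||\mathbf R|\psi\|^2$. The second term in $\delta$ contributes $C\|\psi\|^2$. By Plancherel's theorem, the first contributes

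$$\pi^{-M/2}\int ds\,e^{-|s|^2}\|(1+\hat H)e^{is\cdot\mathbf R}\psi\|^2\le C\|(1+\hat H)\psi\|^2.$$

Thus $\||\mathbf R|\psi\|\le C\|(1+\hat H)\psi\|$, which extends the bound on $\rho_{q,a}$ to $q=0$.

We can now absorb $\mathbf R$ into the right side of (B3). The choice $\chi=(\hat H+|\xi_p|/N)^{-1}\chi'$ proves (20) for near modes with $|\xi_p|\ge N$; for the others, (20) is trivial. The choice $\chi=\hat H^{-1}1(\hat H>\Lambda')\chi'$ proves (22).

## Appendix C: Uniqueness of the transverse state

Let $\Psi=\Psi_N$ be low-lying, with $\langle\Omega,\Psi\rangle\to0$. Limits are taken along the ultrafilter. We write $\Pi'=\Pi_{N^{1/4}}$ and shall show that $\Pi'\Psi\to0$.

We first diagonalize (11) at fixed $q$. Define a positive operator $\mathcal L$ by

$$\mathcal L^{-2}=\Delta^{-1/2}(\Delta+2\mathcal V_q)^{-1}\Delta^{-1/2}.$$

The right side is compact, so $\mathcal L$ has an orthonormal eigenbasis $\chi_i$ with eigenvalues $\lambda_i>0$. Since $\Delta^2\le\mathcal L^2\le C\Delta^2$, the operator $D=\Delta^{-1/2}\mathcal L^{1/2}$ is bounded and has a bounded inverse.

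Put $x_i=D\chi_i$ and $y_i=(D^\dagger)^{-1}\chi_i$. Then $\Delta x_i=\lambda_iy_i$ and $(\Delta+2\mathcal V_q)y_i=\lambda_ix_i$. The $x_i$ span a dense subspace, and so do the vectors $x_i+y_i=(D^\dagger)^{-1}(1+D^\dagger D)\chi_i$. Define

$$\gamma_i^\pm=X_q(x_i)\pm Y_q(y_i).$$

By (11) and (17), including the case $q=0$,

$$\big([\hat H/N,\gamma_i^\pm]\mp\lambda_i\gamma_i^\pm\big)\Psi\to0.\tag{C1}$$

Also $\gamma_i^\pm\hat H\Psi/N\to0$. Since $\hat H\ge0$, it follows that $\gamma_i^-\Psi\to0$.

Let $P_n$ project onto $\mathcal N=n$. The expectation of $\mathcal N$ is bounded, so it suffices to show that $\Pi'P_n\Psi\to0$ for each $n$. This holds for $n=0$ by assumption. We take $n\ge1$ and suppose that it holds for all smaller values.

The operator $S^\uparrow(x)$ never lowers $\mathcal N$, because $K_a$ decreases with $a$ by amounts of order $N$. It is uniformly bounded on $\mathcal N\le n$. The terms of $S^{\uparrow,\downarrow}$ that involve modes in the window have total norm $\mathcal O(N^{-1/4})$, so $S^{\uparrow,\downarrow}$ commutes with $\Pi'$ in the limit. The induction hypothesis thus gives $\Pi'P_{n-2}S^\uparrow(x)\Psi\to0$.

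Now $\gamma_i^-=S^\uparrow(x_i-y_i)+S^\downarrow(x_i+y_i)$ annihilates $\Psi$ in the limit. By density, $\Pi'P_{n-2}S^\downarrow(x)\Psi\to0$ for every $x$. In particular,

$$\Pi'P_{n-2}\gamma_i^+\Psi\to0.\tag{C2}$$

Next we use the identity

$$n\|\Pi'P_n\Psi\|^2=\sum_{p\ \text{outside the window}}\|\Pi'P_{n-1}d_p\Psi\|^2.\tag{C3}$$

For small $\varepsilon$, the modes with $|\xi_p|\le\varepsilon N^2$ contribute $C\varepsilon+o(1)$, by (21). Those with $|\xi_p|\ge N^2/\varepsilon$ contribute at most $C\varepsilon$, because $\langle\Psi,H_0\Psi\rangle\le CN^2$.

There remain $\mathcal O(N)$ modes, lying in finitely many subbands, and each contributes $\mathcal O(1/N)$ by (20). We may discard those whose $k$ lies within $2N^{1/4}$ of some $\pm K_a$. For the others, it suffices to show that $N^{1/2}\Pi'P_{n-1}d_p\Psi\to0$ uniformly in $p$.

Equation (B1) gives

$$N^{1/2}d_p\Psi=\mp\big(\hat H/N+|\xi_p|/N^2\big)^{-1}N^{-1/2}F_p^\#\Psi+o(1),$$

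and the resolvent has norm at most $1/\varepsilon$. By (10) and (17), we may replace $N^{-1/2}A_\alpha$ in $F_p^\#$ by $X_q(x^\Phi)$, with $\Phi=e^{i\kappa\cdot y}$.

Both $x^\Phi$ and $e^{i\kappa\cdot y}\varphi_a$ are bounded, norm-continuous functions of $\kappa$. We can approximate them by finite combinations of the $x_i$ and the $\varphi_b$, and we have $2X_q(x_i)\Psi=\gamma_i^+\Psi+o(1)$. Up to an arbitrarily small error, uniform in $k$ and in large $N$, the vector $N^{-1/2}F_p^\#\Psi$ is therefore a finite combination of vectors $d_{p'}\gamma_i^+\Psi$ and $d_{p'}^\dagger\gamma_i^+\Psi$. Each $p'$ lies outside the window.

Vectors of the first type tend to zero. Indeed, $[d_{p'},\gamma_i^+]=\mathcal O(N^{-1/2})$, while (8) and (20) give

$$\|\gamma_i^+d_{p'}\Psi\|^2\le C\|d_{p'}\Psi\|\,\|\mathcal G\Psi\|\to0.$$

Vectors of the second type are asymptotically eigenvectors of $\hat H/N$, with eigenvalue $\lambda_i+|\xi_{p'}|/N^2$. This follows from (C1), (B1) and (8). The resolvent therefore acts on each of them as a bounded number. Finally,

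$$\Pi'P_{n-1}d_{p'}^\dagger\gamma_i^+\Psi=d_{p'}^\dagger\Pi'P_{n-2}\gamma_i^+\Psi\to0$$

by (C2). The limit of (C3) is thus at most $C\varepsilon$ for every $\varepsilon$, which completes the induction.

## References

1. S. Tomonaga, Prog. Theor. Phys. **5**, 544 (1950).
2. J. M. Luttinger, J. Math. Phys. **4**, 1154 (1963); D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965).
3. F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).
4. B. Altschul, *Perturbative energy shifts of the Luttinger liquid due to the presence of additional dimensions*, arXiv:cond-mat/0309629.
5. Q. P. Li and S. Das Sarma, Phys. Rev. B **43**, 11768 (1991).
6. A. Brataas et al., *Spin-density and charge-density excitations in quantum wires*, arXiv:cond-mat/9702236.
7. B. E. Granger and D. Blume, Phys. Rev. Lett. **92**, 133202 (2004).
8. F. Chevy and G. Orso, *Achieving one-dimensionality with attractive fermions*, arXiv:2211.01013.
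9. G. Benfatto, G. Gallavotti, A. Procacci and B. Scoppola, Commun. Math. Phys. **160**, 93 (1994).
10. V. Mastropietro and M. Porta, *Multi-channel Luttinger liquids at the edge of quantum Hall systems*, arXiv:2108.13708.
11. N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, *Correlation energy of a weakly interacting Fermi gas*, arXiv:2005.08933.
12. M. R. Christiansen, C. Hainzl and P. T. Nam, *The random phase approximation for interacting Fermi gases in the mean-field regime*, arXiv:2106.11161.
13. K. Sawada, Phys. Rev. **106**, 372 (1957).
14. J. Fröhlich, Ann. Inst. H. Poincaré A **19**, 1 (1973).
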